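\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Propagation of chaos for integrable gradient interactions]
{Propagation of chaos for first order models with integrable gradient
interactions in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Systems of $N$ Brownian particles on a torus of dimension $D\geq2$ are
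considered, interacting by a mean field pair potential $w$ which is bounded
from below. Propagation of chaos is proved, in relative entropy and with an
explicit rate, whenever the force $\nabla w$ is integrable and, more generally,
whenever the supremum of $w$ along coordinate lines is integrable. It is also
proved for every integrable $w$ such that $|x||\nabla w|\leq C(1+|w|)$. Neither
convexity, smallness nor a sign of the Laplacian or of the Fourier transform is
assumed. The results hold for smooth positive initial densities, as long as the
macroscopic density stays bounded. The first one is sharp in the Sobolev scale:
propagation of chaos fails for a non-negative potential which lies in
$W^{\theta,1}$ for all $\theta<1$. The proof uses a modulated free energy,
together with an explicit corrector which removes the derivative of $w$ from
the estimates.
\end{abstract}

\maketitle

\section{Introduction}

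Let $w$ be an even function on the torus $X=\R^{D}/\Z^{D}$, $D\geq2$, and fix an
inverse temperature $\beta\in]0,\infty[$. We study the overdamped Langevin system
\begin{equation}
dx_{i}=-\frac{1}{N-1}\sum_{j\neq i}(\nabla w)(x_{i}-x_{j})dt
+\sqrt{\frac{2}{\beta}}\,dB_{i},\qquad i=1,\dots,N,\label{eq:sde}
\end{equation}
driven by independent Brownian motions, where the initial positions are
independent with a common density $\rho_{0}$. As $N\rightarrow\infty$ the
empirical measure $\frac{1}{N}\sum_{i}\delta_{x_{i}(t)}$ is expected to converge
in law to the solution of the McKean--Vlasov equation
\begin{equation}
\partial_{t}\rho=\frac{1}{\beta}\Delta\rho+\nabla\cdot(\rho\,\nabla(w*\rho)).
\label{eq:mv}
\end{equation}
This property, \emph{propagation of chaos}, is classical when the force is
Lipschitz continuous \cite{sz}.

On the real line Berman and \"Onnheim \cite{bo} established it for all locally
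integrable potentials which are quasi-convex on each side of the origin. Their
method depends on the ordering of points on a line. In higher dimensions it only
applies to potentials which are quasi-convex across the origin, and they point
out the difficulty of reaching singular ones. Strongly singular potentials in
higher dimensions have since been treated by other methods, which require the
Fourier transform of $w$ to resemble that of a Riesz kernel. The purpose of this
paper is to show that, at positive temperature, no such structure is needed. It
is enough that $w$ be bounded from below and that the force be integrable.

\subsection{Statement of the main results}

The potential $w$ will always be even, Borel measurable and bounded from below.
We write $|x|$ for the distance from $x\in X$ to the origin and define the
\emph{line envelopes} of $w$ by
\[
w_{\alpha}^{*}(x):=\esssup_{\tau\in[0,1]}|w(x+\tau e_{\alpha})|,
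\qquad\alpha=1,\dots,D,
\]
where $e_{1},\dots,e_{D}$ is the standard basis. We will assume one of the
following two conditions.
\begin{itemize}
\item[(A)] $w_{\alpha}^{*}\in L^{1}(X)$ for $\alpha=1,\dots,D$.
\item[(B)] $w\in L^{1}(X)\cap C^{1}(X\setminus\{0\})$ and
$|x||\nabla w(x)|\leq C(1+|w(x)|)$.
\end{itemize}
Condition (A) holds if $\nabla w\in L^{1}(X)$, or if $\nabla w$ is merely a
finite measure, since the supremum of a function on a circle is at most its mean
plus its total variation. But (A) is a condition on the size of $w$ only.
Condition (B) allows forces which are not integrable. The rate of convergence
will be expressed in terms of
\[
\delta_{N}(v):=\int_{X}\min\Big(|v|,\frac{v^{2}}{N}\Big)dx,\qquad
\epsilon_{N}:=\frac{1}{N}+
\begin{cases}
\sum_{\alpha}\delta_{N}(w_{\alpha}^{*}) & \text{under (A),}\\
\delta_{N}(w) & \text{under (B).}
\end{cases}
\]
By dominated convergence $\epsilon_{N}\rightarrow0$.

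Denote by $f_{t}^{(N)}$ the density on $X^{N}$ of the law of the system at time
$t$. It is defined by the Dirichlet form of the Gibbs measure, and it agrees
with the law of the solution of \eqref{eq:sde} when $w$ is smooth outside the
origin (Section \ref{sub:laws}). If $\rho_{0}$ is smooth and positive,
\eqref{eq:mv} has a unique smooth solution on a maximal interval $[0,T_{*}[$, and
$T_{*}$ can only be finite if the density becomes unbounded (Proposition
\ref{prop:pde}). We write $H(\cdot|\cdot)$ for the relative entropy.

\begin{thm}
\label{thm:main}Assume that $w$ satisfies (A) or (B). Let $\rho_{0}$ be a smooth
positive probability density and $f_{0}^{(N)}=\rho_{0}^{\otimes N}$. Then for
every $T<T_{*}$ there is a constant $C$ such that, for all $N\geq2$,
\[
\sup_{t\leq T}\frac{1}{N}H(f_{t}^{(N)}|\rho_{t}^{\otimes N})\leq C\epsilon_{N}.
\]
In particular, propagation of chaos holds on $[0,T_{*}[$. If $\beta$ is
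sufficiently small, depending on $w$ and $\rho_{0}$, then $T_{*}=\infty$ and $C$
is independent of $T$.
\end{thm}

By the superadditivity of entropy and Pinsker's inequality, the law of any $n$
particles is then within $C\sqrt{n\epsilon_{N}}$ of $\rho_{t}^{\otimes n}$ in
total variation. Correlated initial data are treated in Theorem
\ref{thm:general}.

Equation \eqref{eq:mv} is locally well-posed for every $w\in L^{1}(X)$, so one
might expect integrability of the potential to be the only relevant condition.
This is not the case. The derivative in the assumption $w\in W^{1,1}$ cannot be
replaced by any lower fractional derivative.

\begin{thm}
\label{thm:counter}Let $\beta=1$. There is a radial potential $w\geq0$, smooth
outside the origin, which belongs to $L^{p}(X)$ for all $p<\infty$ and to
$W^{\theta,1}(X)$ for all $\theta<1$, with the following property. For some
smooth positive $\rho_{0}$ one has $T_{*}=\infty$, but there is a time $T$ at
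which the empirical measure of the system with initial law
$\rho_{0}^{\otimes N}$ does not converge in law to $\rho_{T}$, along any
subsequence.
\end{thm}

For power-law singularities Theorem \ref{thm:main} takes the following form.

\begin{thm}
\label{thm:power}Let $s>0$ and assume one of the following.
\begin{enumerate}
\item $w\leq C|x|^{-s}$ with $s<n:=D-1$. No regularity is required.
\item $w$ is $C^{1}$ outside the origin and near the origin $w=g(x)|x|^{-s}$
with $s<n:=D$, where $g$, $1/g$ and $|x||\nabla g|$ are bounded and $g>0$.
\end{enumerate}
Then Theorem \ref{thm:main} applies, and $\epsilon_{N}$ is at most a constant
times $N^{-1}$ if $s<n/2$, $N^{-1}\log N$ if $s=n/2$, and $N^{1-n/s}$ if $s>n/2$.
\end{thm}

The second case allows any smooth positive dependence on the direction $x/|x|$.
Its range of exponents is the largest possible, since $w*\rho\equiv\infty$ for
every positive continuous $\rho$ when $s\geq D$.

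These results do not contain the one-dimensional theorem of \cite{bo}, which is
global in time and allows general initial measures as well as $\beta=\infty$.
Here we work on the torus, with smooth positive data and at positive
temperature. The last restriction is natural in this generality (Remark
\ref{rem:zero}). We do not know whether $T_{*}=\infty$ for all potentials
satisfying (A) or (B), nor whether the first case of Theorem \ref{thm:power}
extends to $D-1\leq s<D$.

\subsection{Comparison with previous results in the singular setting}

\subsubsection{Potentials of Riesz type}

The modulated energy method of Duerinckx \cite{du} and Serfaty \cite{se} yields
the mean field limit for Coulomb and Riesz potentials. It was extended to
potentials of Riesz type in \cite{nrs}. Bresch, Jabin and Wang \cite{bjw1,bjw2}
combined it with the relative entropy into the modulated free energy, and sharp
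estimates for periodic Riesz flows were obtained in \cite{crs}. For repulsive
singularities these works use the positivity of the Fourier transform of $w$,
together with a commutator estimate. The latter comes from an extension
representation of $w$ or from bounds on the derivatives of $w$ and $\hat{w}$.

The closest precursor of our result under (B) is \cite{bjw1}, where a pointwise
bound like (B) is accompanied by such conditions on $\hat{w}$. We show that
these can all be dropped. Our rate is also smaller than the additive error
$N^{s/D-1}$ of the modulated energy method. For Coulomb type kernels, bounds on
modulated partition functions which are uniform in $N$ were recently proved in
\cite{wz}.

\subsubsection{General forces}

Jabin and Wang \cite{jw} treat forces in $W^{-1,\infty}$ whose divergence is in
$W^{-1,\infty}$, which includes bounded forces. Methods based on Girsanov's
theorem or on Zvonkin's transformation apply to forces in $L^{p}$ with $p>D$
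\cite{hhmt,hrz}. Other recent approaches to singular forces are the duality
method of \cite{bdj}, the multiscale metric of \cite{ns} and the estimates for
$L^{k}$ kernels in \cite{crt}. To our knowledge no previous result covers
arbitrary integrable gradient forces, or singular potentials without any
regularity.

\subsubsection{The method}

We take from \cite{bjw1,bjw2} the modulated free energy and the idea of
modulating only a part of $w$ which is small in $L^{1}$. Two further ingredients
are used. The first is an entropy inequality for pair statistics, which allows
one to compare two kernels pointwise rather than in Fourier space. It plays the
role of the large deviation estimates of \cite{jw}, but is proved by conditioning
on one particle at a time. The second is a corrector. When a particle is moved
along a coordinate line, we weight its velocity by $e^{h}$, where $h$ is the
fluctuation of the potential that it feels. This is the derivative of the
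classical scale function of a one-dimensional diffusion, and it cancels the rough
factor in the Gibbs density exactly. Lines on which $h$ may be large are
discarded as a whole, so that no cut-off function is ever differentiated.

\subsection{Outline}

Section \ref{sec:prelim} sets up the macroscopic and the microscopic evolution.
The entropy inequality is proved in Section \ref{sec:entropy} and applied in
Section \ref{sec:pair} to obtain Theorem \ref{thm:main}. Section
\ref{sec:counter} contains the proof of Theorem \ref{thm:counter}, and Section
\ref{sec:further} the proof of Theorem \ref{thm:power} and some examples.

\section{\label{sec:prelim}Preliminaries}

\subsection{Notation}

Rescaling time and replacing $w$ by $\beta(w-\inf w)$, we will assume in all the
proofs that
\[
\beta=1,\qquad w\geq0.
\]
This preserves (A) and (B) and changes $\epsilon_{N}$ by a bounded factor. Small
$\beta$ now corresponds to small $\|w\|_{1}$. Integrals are taken with respect to
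Lebesgue measure unless otherwise indicated. We set
\[
\Phi(\tau):=\min(|\tau|,\tau^{2}),
\]
so that $\delta_{N}(v)=N\int\Phi(v/N)$. The elementary bounds
\begin{equation}
\Phi(\tau+\tau')\leq2\Phi(\tau)+2\Phi(\tau'),\qquad
\Phi(c\tau)\leq\max(|c|,c^{2})\Phi(\tau)\label{eq:Phi}
\end{equation}
show that $\delta_{N}(v)\leq C\epsilon_{N}$ whenever $|v|\leq C'(1+w)$.

\subsection{The macroscopic equation}

\begin{prop}
\label{prop:pde}Let $w\in L^{1}(X)$ and let $\rho_{0}$ be a smooth positive
probability density. Then \eqref{eq:mv} has a unique smooth solution on a maximal
interval $[0,T_{*}[$, and it is positive. If $T_{*}<\infty$, then
$\sup_{t<T_{*}}\|\rho_{t}\|_{\infty}=\infty$. Moreover:
\begin{enumerate}
\item If $\Delta w$ is bounded from above as a distribution, then $T_{*}=\infty$.
\item Fix an integer $m>D/2+2$. If $\|w\|_{1}\|\rho_{0}\|_{H^{m}}$ is
sufficiently small, then $T_{*}=\infty$ and
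$\|\rho_{t}-1\|_{H^{m}}\leq e^{-t/2}\|\rho_{0}-1\|_{H^{m}}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Moser's inequality \cite[Ch.~13, \S3]{ta}: if $|\sigma|+|\sigma'|\leq m+1$,
then
\[
\|\partial^{\sigma}v\,\partial^{\sigma'}v'\|_{2}\leq
C_{m}\big(\|v\|_{\infty}\|v'\|_{H^{m+1}}+\|v'\|_{\infty}\|v\|_{H^{m+1}}\big).
\]
For $a\in L^{1}$ we apply it to $v=\rho-1$ and $v'=a*v$. Together with the
Poincar\'e inequality and $\|\rho\|_{\infty}\geq1$ this gives
\[
\|\rho\nabla(a*\rho)\|_{H^{m}}\leq
C_{m}\|a\|_{1}\|\rho\|_{\infty}\|\nabla\rho\|_{H^{m}}.
\]
Given $R$, write $w=a+b$ with $b$ smooth and $C_{m}R\|a\|_{1}\leq1/4$. As long as
a smooth solution satisfies $\|\rho\|_{\infty}\leq R$, the standard energy
estimate yields
\begin{equation}
\frac{d}{dt}\|\rho-1\|_{H^{m}}^{2}+\|\nabla\rho\|_{H^{m}}^{2}\leq
C\|b\|_{C^{m+1}}^{2}\|\rho\|_{H^{m}}^{2}.\label{eq:Hm}
\end{equation}
This holds for each $m$, and uniformly for the mollifications of $w$, for which
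global smooth positive solutions exist. For $m>D/2+2$ the $H^{m}$-norm controls
$\|\partial_{t}\rho\|_{\infty}$. Hence the approximate solutions satisfy
$\|\rho\|_{\infty}\leq2\|\rho_{0}\|_{\infty}$ on a common time interval, and a
subsequence converges there to a smooth solution. It is positive by the maximum
principle. The difference $v$ of two smooth solutions satisfies, by the same
splitting, $\frac{d}{dt}\|v\|_{2}^{2}\leq C\|v\|_{2}^{2}$, which gives
uniqueness. If $\|\rho\|_{\infty}$ stays bounded up to a finite time, then by
\eqref{eq:Hm} so do all Sobolev norms, and the solution can be continued.

If $\Delta w\leq c$, then $\Delta(w*\rho)\leq c$ and the maximum principle gives
$\|\rho_{t}\|_{\infty}\leq e^{ct}\|\rho_{0}\|_{\infty}$. In the last case let $R$
be twice the bound on $\|\rho_{0}\|_{\infty}$ provided by the Sobolev embedding,
and take $b=0$. By \eqref{eq:Hm} the $H^{m}$-norm decreases, so the bound
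$\|\rho\|_{\infty}\leq R$ persists. The decay follows from the Poincar\'e
inequality.
\end{proof}

\subsection{\label{sub:laws}The laws on $X^{N}$}

The interaction energy and the (unnormalized) Gibbs measure are
\[
E^{(N)}:=\frac{1}{N-1}\sum_{i<j}w(x_{i}-x_{j}),\qquad m_{N}:=e^{-E^{(N)}}dx.
\]
Assume that each $w_{\alpha}^{*}$ is finite almost everywhere. This holds under
(A). Since $D\geq2$, it also holds whenever $w$ is locally bounded outside the
origin. Then $E^{(N)}$ is essentially bounded on almost every \emph{coordinate
circle} of $X^{N}$, i.e.\ a circle on which only one coordinate $x_{i\alpha}$
varies.

Let $\cD$ be the space of all $\gamma\in L^{2}(m_{N})$ which are of class $H^{1}$
on almost every coordinate circle and whose partial derivatives are in
$L^{2}(m_{N})$. Set
\[
Q(\gamma,\gamma'):=\int\nabla\gamma\cdot\nabla\gamma'\,dm_{N}.
\]
This form is closed. Indeed, a Cauchy sequence has a subsequence which converges
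in $H^{1}$ on almost every coordinate circle, where the weight is bounded from
below. The space $\cD$ contains the Lipschitz functions and the chain rule holds
in it. Thus $Q$ is a Dirichlet form, and it generates a strongly continuous
self-adjoint semigroup $P_{t}$ on $L^{2}(m_{N})$ which preserves positivity and
extends to contractions of $L^{1}(m_{N})$ \cite[Ch.~I]{mr}. It fixes the constants
and commutes with permutations of the particles. We define
\[
f_{t}^{(N)}:=e^{-E^{(N)}}\gamma_{t},\qquad\gamma_{t}:=P_{t}\gamma_{0},\qquad
\gamma_{0}:=e^{E^{(N)}}f_{0}^{(N)}.
\]
If $\gamma_{0}$ lies between two positive constants, then so does $\gamma_{t}$.
In that case the spectral theorem shows that for $t>0$ the curve $\gamma_{t}$ is
continuous in $\cD$, of class $C^{1}$ in $L^{2}(m_{N})$, and satisfies
\begin{equation}
\int\phi\,\partial_{t}\gamma_{t}\,dm_{N}=-Q(\gamma_{t},\phi),\qquad\phi\in\cD.
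\label{eq:weak}
\end{equation}

\begin{rem}
If $w\in W^{1,1}$, an integration by parts turns \eqref{eq:weak} into the forward
Kolmogorov equation of \eqref{eq:sde}. If $w$ is smooth outside the origin, the
smooth functions vanishing near the diagonals $\{x_{i}=x_{j}\}$ are dense in
$\cD$, because $m_{N}\leq dx$ and the diagonals have codimension at least two.
Then $P_{t}$ is the transition semigroup of \eqref{eq:sde}, whose solution has no
collisions for almost every starting point.
\end{rem}

\section{\label{sec:entropy}A general entropy inequality}

\subsection{Formulation}

In this section $\rho$ is a continuous positive probability density on $X$ and
$f$ is a bounded symmetric probability density on $X^{N}$. We write $\E$ for the
expectation under $f$ and $H:=H(f|\rho^{\otimes N})$. For a Borel function $k$ on
$X\times X$ set $(kv)(x):=\int k(x,y)v(y)dy$ and
\[
\|k\|:=\max\Big(\esssup_{x}\int|k(x,y)|\rho(y)dy,\
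\esssup_{y}\int|k(x,y)|\rho(x)dx\Big).
\]
All kernels are assumed to satisfy $\|k\|<\infty$. The fluctuation of the field
felt by the $i$th particle is
\[
h_{i}^{k}:=\frac{1}{N-1}\sum_{j\neq i}\big(k(x_{i},x_{j})-(k\rho)(x_{i})\big)
\]
and, when $k$ is symmetric, the modulated energy is
\[
U_{k}:=\frac{1}{N-1}\sum_{i<j}k(x_{i},x_{j})-\sum_{i}(k\rho)(x_{i})
+\frac{N}{2}\int(k\rho)\rho.
\]
The estimates are in terms of
\[
\cR(k):=(\|k\|+\|k\|^{2})H
+N\iint\min\Big(|k|,\frac{k^{2}}{N}\Big)\rho(x)\rho(y)dxdy.
\]

\begin{prop}
\label{prop:entropy}There is a universal constant $C$ such that, for any kernel
$k$,
\begin{equation}
\sum_{i}\E\min(1,|h_{i}^{k}|^{2})\leq C\big(H+\cR(k)\big).\label{eq:e1}
\end{equation}
If $k$ is symmetric, $k\geq-L$ and $\|k\|\leq L$, then, with a constant $C_{L}$
depending only on $L$,
\begin{align}
-\E U_{k} & \leq\frac{1}{8}H+C_{L}\cR(k),\label{eq:e2}\\
\sum_{i}\E\Phi(h_{i}^{k}) & \leq4\,\E U_{k}+H+C_{L}\cR(k).\label{eq:e3}
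\end{align}
\end{prop}

\subsection{The proof of Proposition \ref{prop:entropy}}

Let $r_{j}\rho$ be the conditional density of $x_{j}$ given
$x_{1},\dots,x_{j-1}$. By the chain rule for the entropy,
\begin{equation}
H=\sum_{j}\E\int\varphi(r_{j})\rho,\qquad\varphi(r):=r\log r-r+1.
\label{eq:chain}
\end{equation}
The field fluctuation created by the particles preceding the $i$th one is the
random function
\[
h_{<i}(x):=\frac{1}{N-1}\sum_{j<i}\big(k(x,x_{j})-(k\rho)(x)\big).
\]

\begin{lem}
\label{lem:field}There is a universal constant $C$ such that
$\sum_{i}\E\int\Phi(h_{<i})\rho\leq C\cR(k)$.
\end{lem}

\begin{proof}
Set $\theta_{j}:=\min(r_{j},2)-1$ and $\chi_{j}:=\min(1,2/r_{j}(x_{j}))$. Write
$\E_{j}$ for the conditional expectation given $x_{1},\dots,x_{j-1}$. Then
\[
\E_{j}[\chi_{j}v(x_{j})]=\int v\,(1+\theta_{j})\rho,\qquad
\E_{j}[1-\chi_{j}]=\int(r_{j}-2)^{+}\rho.
\]
We have $\varphi(r)\geq(r-1)^{2}/3$ on $[0,2]$ and $\varphi(r)\geq(r-1)/3$ on
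$[2,\infty[$. Therefore \eqref{eq:chain} gives
\begin{equation}
\sum_{j}\E\int\theta_{j}^{2}\rho+\sum_{j}\E(1-\chi_{j})\leq3H.\label{eq:3H}
\end{equation}
Split $k=k'+k''$, where $k':=k1_{\{|k|\leq N\}}$. Then
\[
k(x,x_{j})-(k\rho)(x)=(1-\chi_{j})k(x,x_{j})+(k(\theta_{j}\rho))(x)
+d_{j}'(x)+d_{j}''(x),
\]
where $d_{j}'(x):=\chi_{j}k'(x,x_{j})-\E_{j}[\chi_{j}k'(x,x_{j})]$ and $d_{j}''$
is defined in the same way from $k''$. Summing over $j<i$ and dividing by $N-1$
gives a decomposition $h_{<i}=p_{1}+p_{2}+p_{3}+p_{4}$. By \eqref{eq:3H},
\[
\E\int|p_{1}|\rho\leq\frac{3\|k\|H}{N-1},\qquad
\E\int p_{2}^{2}\rho\leq\frac{3\|k\|^{2}H}{N-1}.
\]
The second bound uses the Cauchy--Schwarz inequality in $j$ and Schur's test,
by which $v\mapsto k(v\rho)$ has norm at most $\|k\|$ on $L^{2}(\rho)$. For fixed
$x$ the $d_{j}'(x)$ are martingale differences. Since $\chi_{j}\leq1$ and
$1+\theta_{j}\leq2$, we get
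\[
\E\int p_{3}^{2}\rho\leq\frac{2}{N-1}\iint(k')^{2}\rho\otimes\rho,\qquad
\E\int|p_{4}|\rho\leq4\iint|k''|\rho\otimes\rho.
\]
Finally, $\Phi(h_{<i})\leq4(|p_{1}|+p_{2}^{2}+p_{3}^{2}+|p_{4}|)$ by
\eqref{eq:Phi}, and it remains to sum over $i$.
\end{proof}

Next, $\tau(r-1)\leq\varphi(r)+e^{\tau}-1-\tau$ for all real $\tau$ and $r\geq0$.
Taking $\tau=8F$ shows that every function $F\leq L$ satisfies
\begin{equation}
\int F\,(r_{i}-1)\rho\leq\frac{1}{8}\int\varphi(r_{i})\rho+C_{L}\int\Phi(F)\rho.
\label{eq:young}
\end{equation}
We will apply this to functions $F$ of $h_{<i}$, for which
$\E F(x_{i})=\E\int Fr_{i}\rho$. The field $h_{i}^{k}$ is the sum of
$h_{<i}(x_{i})$ and of a term involving the indices $j>i$. By the symmetry of
$f$, the latter has the same law as $h_{<i'}(x_{i'})$ with $i'=N+1-i$. Hence
\begin{equation}
\sum_{i}\E\Psi(h_{i}^{k})\leq4\sum_{i}\E\Psi(h_{<i}(x_{i}))\label{eq:sym}
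\end{equation}
both for $\Psi=\Phi$ and for $\Psi(\tau)=\min(1,\tau^{2})$.

To prove \eqref{eq:e1}, take $F=\min(1,h_{<i}^{2})$ in \eqref{eq:young}. Here
$\Phi(F)\leq F\leq\Phi(h_{<i})$, so the claim follows from \eqref{eq:chain},
\eqref{eq:sym} and Lemma \ref{lem:field}.

For symmetric $k$, expanding the definitions gives
$U_{k}=\sum_{i}\big(h_{<i}(x_{i})-\int h_{<i}\rho\big)$. Thus
\begin{equation}
\E U_{k}=\sum_{i}\E\int h_{<i}\,(r_{i}-1)\rho.\label{eq:EU}
\end{equation}
Under the stated assumptions $h_{<i}\geq-2L$. So \eqref{eq:e2} follows from
\eqref{eq:young} with $F=-h_{<i}$ and Lemma \ref{lem:field}.

To prove \eqref{eq:e3}, take $F=\Phi(h_{<i})-h_{<i}$. Since $h_{<i}\geq-2L$, we
have $|F|\leq C_{L}\min(1,|h_{<i}|)$, and hence $\Phi(F)\leq C_{L}\Phi(h_{<i})$.
Now
\[
\int\Phi(h_{<i})r_{i}\rho=\int h_{<i}(r_{i}-1)\rho+\int F(r_{i}-1)\rho
+\int\Phi(h_{<i})\rho.
\]
Sum over $i$ and take expectations. The three terms on the right are handled by
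\eqref{eq:EU}, \eqref{eq:young} and Lemma \ref{lem:field}, and \eqref{eq:sym}
concludes the proof.\qed

\section{\label{sec:pair}Applications to singular pair interactions in any
dimension}

Theorem \ref{thm:main} will be deduced from the following statement. A function
$v$ on $X$ is identified with the kernel $v(x-y)$.

\begin{thm}
\label{thm:general}Let $w$, $\rho_{0}$ and $T$ be as in Theorem \ref{thm:main}.
There is a constant $C$ such that, for all $N\geq2$ and every symmetric
probability density $f_{0}^{(N)}$ with finite entropy and finite energy,
\[
\sup_{t\leq T}H(f_{t}^{(N)}|\rho_{t}^{\otimes N})\leq
C\Big(H(f_{0}^{(N)}|\rho_{0}^{\otimes N})
+\Big(\int U_{w}f_{0}^{(N)}\Big)^{+}+N\epsilon_{N}\Big),
\]
where $U_{w}$ is formed with $\rho_{0}$. If $\|w\|_{1}$ is sufficiently small,
depending on $\rho_{0}$, then $T_{*}=\infty$ and $C$ is independent of $T$.
\end{thm}

The first two terms on the right vanish when $f_{0}^{(N)}=\rho_{0}^{\otimes N}$,
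which gives Theorem \ref{thm:main}. They are $o(N)$ whenever the relative entropy
is $o(N)$ and the mean energy converges to that of $\rho_{0}$.

\subsection{Setup}

Let $R:=\sup_{t\leq T}\|\rho_{t}\|_{\infty}$. In this section, until the final
subsection, constants depend only on $w$, $D$ and $R$. The notation of Section
\ref{sec:entropy} is used with $\rho=\rho_{t}$. For a function $v$ on $X$ we have
$\|v\|\leq R\|v\|_{1}$, and the last term of $\cR(v)$ is at most
$RN\delta_{N}(v)$.

\begin{lem}
\label{lem:split}There are constants $M,C_{0}$ and a smooth even function $b$
with $0\leq b\leq M$ such that $a:=w-b$ satisfies
\begin{equation}
-\E U_{a}\leq\frac{1}{2}H+C_{0}N\epsilon_{N}\label{eq:coercive}
\end{equation}
for all $N\geq 2$, $t\leq T$ and $f$. If $R\|w\|_{1}$ is below a universal
constant one can take $b=0$. Moreover, any symmetric kernel with
$|k(x,y)|\leq1+w(x-y)$ satisfies
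\begin{equation}
\E U_{k}\leq\E U_{a}+C(H+N\epsilon_{N}).\label{eq:compare}
\end{equation}
\end{lem}

\begin{proof}
Let $C_{L}$ be the constant in \eqref{eq:e2}. First choose $M\geq1$ so large that
$a^{\sharp}:=(w-M)^{+}$ satisfies
$R\|a^{\sharp}\|_{1}\leq\min(1,1/(16C_{1}))$. Then let $b$ be a mollification of
$\min(w,M)$, so fine that $a^{\flat}:=\min(w,M)-b$ satisfies
$R\|a^{\flat}\|_{1}\leq\min(1,1/(16C_{M}))$. Apply \eqref{eq:e2} to $a^{\sharp}$
with $L=1$ and to $a^{\flat}$ with $L=M$. Each application gives the bound
$\frac{1}{4}H+CN\epsilon_{N}$, and their sum is \eqref{eq:coercive}. If
$R\|w\|_{1}$ is small, the first application can be made to $w$ itself.

Finally, the kernel $a-k$ is bounded from below by $-1-M$, and its absolute value
is at most $C(1+w)$. So \eqref{eq:compare} is \eqref{eq:e2} applied to $a-k$.
\end{proof}

We assume, until the final subsection, that $\gamma_{0}$ lies between two
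positive constants. Then $f=f_{t}^{(N)}$ is bounded and symmetric. Define
\[
G:=\rho^{\otimes N}e^{-U_{a}},\qquad g:=f/G,\qquad
\cM(t):=\int f\log g=H+\E U_{a},
\]
and set $\cN:=\cM+(C_{0}+1)N\epsilon_{N}$. By \eqref{eq:coercive},
\begin{equation}
\frac{1}{2}H+N\epsilon_{N}\leq\cN,\qquad\E U_{a}\leq\cN.\label{eq:N}
\end{equation}
We will also use the smooth functions
\[
\psi:=\log\rho+w*\rho,\qquad u:=\nabla\psi,\qquad
q_{\alpha}:=\frac{\partial_{\alpha}(\rho u_{\alpha})}{\rho},\qquad
q:=\sum_{\alpha}q_{\alpha}.
\]
Equation \eqref{eq:mv} says that $\partial_{t}\rho=q\rho$. Finally, we abbreviate
$h_{i}:=h_{i}^{a}$ and
\[
\omega(t):=\|u\|_{\infty}^{2}+\|\nabla u\|_{\infty}
+\sum_{\alpha}\|q_{\alpha}\|_{\infty}.
\]

\subsection{The evolution of the modulated free energy}

\begin{prop}
\label{prop:gronwall}For $t\in]0,T]$ one has $\cN'\leq C(\omega+1)\cN$. If $b=0$,
then $\cN'\leq C\omega\cN$.
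\end{prop}

\begin{proof}
\emph{Step 1: The basic identity.} Since $U_{a}=U_{w}-U_{b}$, we have
$G=e^{-E^{(N)}+S}$, where
\[
S:=\sum_{i}\psi(x_{i})+U_{b}-\frac{N}{2}\int(w*\rho)\rho
\]
is smooth. Its derivatives are
\begin{align}
\partial_{i\alpha}S & =u_{\alpha}(x_{i})+b_{i\alpha},\qquad
b_{i\alpha}:=h_{i}^{\partial_{\alpha}b},\nonumber\\
\partial_{t}S & =\sum_{i}\big(q+a*(q\rho)\big)(x_{i})-N\int(a*\rho)\,q\rho.
\label{eq:dtS}
\end{align}
Moreover, $\log g=\log\gamma_{t}-S$ belongs to $\cD$. Differentiating
$\cM=\int\gamma_{t}(\log\gamma_{t}-S)dm_{N}$ and using \eqref{eq:weak} gives
\begin{equation}
\cM'=-\E|\nabla\log g|^{2}
-\sum_{i,\alpha}\E\big[(u_{\alpha}(x_{i})+b_{i\alpha})\partial_{i\alpha}\log g\big]
-\E\,\partial_{t}S.\label{eq:basic}
\end{equation}
The $b_{i\alpha}$ are bounded, so \eqref{eq:e1} and \eqref{eq:N} give
\begin{equation}
\sum_{i,\alpha}\E b_{i\alpha}^{2}\leq C\cN.\label{eq:b}
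\end{equation}
They vanish if $b=0$. We also note that
\begin{equation}
G=\rho(x_{i})e^{-h_{i}}G_{i},\qquad\text{where \ensuremath{G_{i}} does not depend
on \ensuremath{x_{i}}.}\label{eq:factor}
\end{equation}

\emph{Step 2: The case (A).} Let $\eta_{i\alpha}$ be the indicator function of
the set $\{h_{i}^{w_{\alpha}^{*}}\leq1\}$. Since $w_{\alpha}^{*}$ is invariant
under translations in the direction $e_{\alpha}$, the function $\eta_{i\alpha}$
does not depend on $x_{i\alpha}$. Since $0\leq w\leq w_{\alpha}^{*}$ almost
everywhere, we have $|h_{i}|\leq C$ almost everywhere on $\{\eta_{i\alpha}=1\}$.
The corrector is
\[
z_{i\alpha}:=\eta_{i\alpha}e^{h_{i}}-1.
\]
By \eqref{eq:factor}, $(1+z_{i\alpha})G=\eta_{i\alpha}\rho(x_{i})G_{i}$, which is
a smooth function of $x_{i\alpha}$. We may therefore integrate by parts on almost
every circle in this variable:
\begin{align*}
-\E\big[(1+z_{i\alpha})u_{\alpha}(x_{i})\partial_{i\alpha}\log g\big]
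& =-\int\eta_{i\alpha}G_{i}\,(\rho u_{\alpha})(x_{i})\,\partial_{i\alpha}g\\
& =\int\eta_{i\alpha}G_{i}\,(\rho q_{\alpha})(x_{i})\,g
=\E\big[(1+z_{i\alpha})q_{\alpha}(x_{i})\big].
\end{align*}
Insert this into \eqref{eq:basic}. The remaining terms which are linear in
$\nabla\log g$ add up to
$\sum\E[(z_{i\alpha}u_{\alpha}(x_{i})-b_{i\alpha})\partial_{i\alpha}\log g]$.
Completing the square, we obtain
\[
\cM'\leq\E\Big[\sum_{i}q(x_{i})(1+h_{i})-\partial_{t}S\Big]
+\omega\sum_{i,\alpha}\E\big[z_{i\alpha}^{2}+|z_{i\alpha}-h_{i}|\big]
+\sum_{i,\alpha}\E b_{i\alpha}^{2}.
\]
Consider the symmetric kernel $k(x,y):=(q(x)+q(y))a(x-y)$. It satisfies
$k\rho=q\,(a*\rho)+a*(q\rho)$. Comparing with \eqref{eq:dtS}, we see that
\[
\sum_{i}q(x_{i})(1+h_{i})-\partial_{t}S=U_{k}.
\]
Since $|k|\leq C\omega(1+w)$, \eqref{eq:compare} and \eqref{eq:N} give
$\E U_{k}\leq C\omega\cN$.

Where $\eta_{i\alpha}=1$ we have
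$z_{i\alpha}^{2}+|z_{i\alpha}-h_{i}|\leq C\Phi(h_{i})$, by Taylor's formula and
the bound $|h_{i}|\leq C$. Where $\eta_{i\alpha}=0$ the same quantity is at most
$2+|h_{i}|\leq3+\Phi(h_{i})$. Thus, in both cases,
\[
z_{i\alpha}^{2}+|z_{i\alpha}-h_{i}|\leq C\Phi(h_{i})
+3\min\big(1,|h_{i}^{w_{\alpha}^{*}}|^{2}\big).
\]
Apply \eqref{eq:e3} to $a$ and \eqref{eq:e1} to $w_{\alpha}^{*}$. By
\eqref{eq:N}, the expectation of the sum of these terms is at most $C\cN$.
Together with \eqref{eq:b} this settles the case (A).

\emph{Step 3: The case (B).} Now let
\[
k(x,y):=-(u(x)-u(y))\cdot(\nabla a)(x-y).
\]
This kernel is symmetric and, by (B), $|k|\leq C\omega(1+w)$. Integrating by parts
in $y$ gives
\begin{equation}
k\rho=-u\cdot\nabla(a*\rho)+a*(q\rho),\qquad
\int(k\rho)\rho=2\int(a*\rho)\,q\rho.\label{eq:krho}
\end{equation}
The singularity at $y=x$ does not contribute. Indeed, if $\zeta_{\tau}$ is a
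standard cut-off which vanishes for $|x|\leq\tau$ and equals one for
$|x|\geq2\tau$, then $(u(x)-u(y))\cdot(\nabla\zeta_{\tau})(x-y)$ is bounded
uniformly in $\tau$ and supported in $\{|x-y|\leq2\tau\}$.

Outside the diagonals of $X^{N}$ the function $G$ is positive and $C^{1}$, and $g$
is locally in $H^{1}$. By \eqref{eq:factor}, \eqref{eq:dtS} and \eqref{eq:krho},
we have there
\[
\frac{1}{G}\sum_{i}\nabla_{i}\cdot\big(Gu(x_{i})\big)
=\sum_{i}\big(q(x_{i})-u(x_{i})\cdot\nabla_{i}h_{i}\big)=U_{k}+\partial_{t}S.
\]
Multiply by $gG\prod_{i<j}\zeta_{\tau}(x_{i}-x_{j})$ and integrate by parts. The
derivative of the cut-off along the vector field $(u(x_{1}),\dots,u(x_{N}))$ is
bounded uniformly in $\tau$, as above, and tends to zero almost everywhere.
Letting $\tau\rightarrow0$, with $N$ fixed, we get
\[
-\sum_{i}\E\big[u(x_{i})\cdot\nabla_{i}\log g\big]=\E U_{k}+\E\,\partial_{t}S.
\]
Hence \eqref{eq:basic} gives $\cM'\leq\E U_{k}+\sum\E b_{i\alpha}^{2}$. We conclude
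by \eqref{eq:compare}, \eqref{eq:N} and \eqref{eq:b}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:general}}

First suppose that $\gamma_{0}$ lies between two positive constants. Then $\cN$ is
continuous at $t=0$, and $\omega$ is bounded on $[0,T]$. Proposition
\ref{prop:gronwall} and \eqref{eq:N} give $H(t)\leq2\cN(t)\leq C\cN(0)$. Applying
\eqref{eq:e2} to the bounded kernel $b$ at time zero, we find
\[
\cN(0)=H(0)+\E U_{w}-\E U_{b}+CN\epsilon_{N}\leq CH(0)+\E U_{w}+CN\epsilon_{N},
\]
which proves the estimate.

If $\|w\|_{1}$ is small, the second part of Proposition \ref{prop:pde} bounds
$\|\rho_{t}\|_{\infty}$ for all $t$ in terms of $\rho_{0}$ alone. We may thus take
$b=0$. The solution is bounded away from zero on $[0,\infty[$, so that
$\omega(t)\leq C\|\rho_{t}-1\|_{H^{m}}$ is integrable there. Hence the constant
does not depend on $T$.

In the general case replace $\gamma_{0}$ by $c_{n}(\min(\gamma_{0},n)+1/n)$, where
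$c_{n}\rightarrow1$ normalizes the mass. The corresponding initial densities
converge almost everywhere to $f_{0}^{(N)}$ and are dominated by a multiple of
$f_{0}^{(N)}+e^{-E^{(N)}}$. Their entropies and energies therefore converge. Since
$P_{t}$ is a contraction of $L^{1}(m_{N})$, the densities at time $t$ converge in
$L^{1}$. The estimate passes to the limit by the lower semi-continuity of the
relative entropy.\qed

\section{\label{sec:counter}Failure of propagation of chaos below one derivative}

We now prove Theorem \ref{thm:counter}. The potential will consist of thin, high,
spherical barriers. The system of $N$ particles cannot cross the $N$th barrier, so
that neighbouring particles remain tied to each other.

\subsection{The potential and the initial density}

Fix $\zeta\in C_{c}^{\infty}(]-2,2[)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on
$[-1,1]$. Set
\[
w(x):=\sum_{n\geq n_{0}}n^{4}\zeta\big(e^{n}(|x|-\ell_{n})\big),\qquad
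\ell_{n}:=n^{-1/(2D)}.
\]
For large $n_{0}$ the sum is supported in $\{|x|<1/4\}$ and is locally finite
outside the origin. Its $n$th term has $L^{p}$-norm $O(n^{4}e^{-n/p})$ and
$W^{1,1}$-norm $O(n^{4})$. By interpolation its $W^{\theta,1}$-norm is
$O(n^{4}e^{-(1-\theta)n})$. Thus $w$ has the stated regularity, and
$\|w\|_{1}\rightarrow0$ as $n_{0}\rightarrow\infty$.

Choose $\sigma>0$ so small that a ball of radius $r:=5D^{3/2}\sigma$ has volume
less than $1/4$. Let $K\subset X$ be a cube of side $\sigma$, and $\rho_{0}$ a
smooth positive probability density with $\int_{K}\rho_{0}>3/4$. For $n_{0}$ large,
Proposition \ref{prop:pde} gives a global solution and a time $T$ such that
$\rho_{T}\leq2$. Therefore $\rho_{T}$ does not belong to the set
\[
\mathcal{K}:=\{\mu:\ \mu(B)\geq1/2\text{ for some closed ball \ensuremath{B} of
radius \ensuremath{r}}\}
\]
of probability measures, which is weakly closed since $X$ is compact. It is enough
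to show that the empirical measure at time $T$ belongs to $\mathcal{K}$ with
probability tending to one.

\subsection{An almost conserved quantity}

Let $N\geq n_{0}$ be large and $J:=\lceil4\sqrt{D}\sigma/\ell_{N}\rceil$. Let
$\chi(x)$ equal $1$ for $|x|\leq\ell_{N}-e^{-N}$ and $0$ for $|x|\geq\ell_{N}$, and
be affine in $|x|$ in between. Define
\[
\phi(x_{1},\dots,x_{N}):=\max_{\Gamma}\min_{\{i,j\}\in\Gamma}\chi(x_{i}-x_{j}).
\]
Here $\Gamma$ ranges over the connected graphs of diameter at most $DJ$ whose
vertices are at least $N/2$ of the labels, and $\{i,j\}$ ranges over the edges. If
$\phi>0$, at least $N/2$ particles are within distance $DJ\ell_{N}\leq r$ of one of
them, so that the empirical measure is in $\mathcal{K}$. Since $0\leq\phi\leq1$, it
remains to prove that $\int\phi f_{T}^{(N)}\rightarrow1$.

Divide $K$ into $J^{D}=O(\sqrt{N})$ equal cubes. Each has $\rho_{0}$-mass at least
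$c/\sqrt{N}$. Hence, with probability tending to one, at time zero each of them
contains a particle and $K$ contains at least $N/2$ particles. Two points in the
same cube, or in cubes with a common face, are at distance at most $\ell_{N}/2$. So
$\phi=1$ on this event. By Markov's inequality the set
$\Omega:=\{E^{(N)}\leq N^{2}\}$ has initial probability $1-O(1/N)$. Consequently,
\begin{equation}
\int_{\Omega}\phi\,\rho_{0}^{\otimes N}\rightarrow1.\label{eq:initial}
\end{equation}

The function $\phi$ is $\sqrt{2}e^{N}$-Lipschitz. It is locally constant outside
the set where some distance $|x_{i}-x_{j}|$ lies in $[\ell_{N}-e^{-N},\ell_{N}]$,
and on that set $E^{(N)}\geq N^{3}$. By the spectral theorem,
\[
\|P_{T}\phi-\phi\|_{L^{2}(m_{N})}^{2}\leq TQ(\phi,\phi)\leq2Te^{2N-N^{3}}.
\]
On the other hand, $\gamma:=1_{\Omega}e^{E^{(N)}}\rho_{0}^{\otimes N}$ satisfies
$\gamma\leq\gamma_{0}$ and
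$\|\gamma\|_{L^{2}(m_{N})}^{2}\leq\|\rho_{0}\|_{\infty}^{N}e^{N^{2}}$. Since $P_{T}$
is self-adjoint and preserves positivity,
\[
\int\phi f_{T}^{(N)}\geq\int(P_{T}\phi)\gamma\,dm_{N}\geq
\int_{\Omega}\phi\,\rho_{0}^{\otimes N}
-\big(2T\|\rho_{0}\|_{\infty}^{N}e^{2N+N^{2}-N^{3}}\big)^{1/2}.
\]
By \eqref{eq:initial} the right hand side tends to one.\qed

\section{\label{sec:further}Further applications}

\subsection{Power-laws}

We prove Theorem \ref{thm:power}. In the first case
$w_{\alpha}^{*}(x)\leq C|x'|^{-s}$, where $x'\in\R^{D-1}/\Z^{D-1}$ is obtained by
omitting the coordinate $x_{\alpha}$. This is integrable, so (A) holds. In the
second case $|x||\nabla w|\leq C|x|^{-s}\leq C'w$ near the origin, so (B) holds. In
both cases, with $\tau:=N^{-1/s}$,
\[
\epsilon_{N}\leq\frac{C}{N}+C\int_{0}^{\tau}r^{n-1-s}dr
+\frac{C}{N}\int_{\tau}^{1}r^{n-1-2s}dr,
\]
which gives the three stated rates.\qed

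\subsection{Rough potentials and extended singularities}

\begin{example}
Every bounded measurable potential satisfies (A), with $\epsilon_{N}=O(1/N)$. This
includes square wells and the attractive cusps $|x|^{\kappa}$ with $0<\kappa<1$,
which are not quasi-convex. Condition (A) is stable under sums. So such a potential
can be added to any repulsive core of size $|x|^{-s}$ with $s<D-1$, for instance to
the Coulomb potential.
\end{example}

\begin{example}
The singularity need not be at the origin. Let $\Sigma=-\Sigma$ be a compact
submanifold of $X$ of codimension $c\geq2$, and $w=\mathrm{dist}(\cdot,\Sigma)^{-s}$
with $0<s<c-1$. Then $w\in W^{1,1}$ and Theorem \ref{thm:main} applies. It also
applies to any series $\sum c_{j}w_{j}$ of such potentials with $c_{j}>0$ and
$\sum c_{j}\|w_{j}\|_{W^{1,1}}<\infty$. The sum may be unbounded on every open set.
\end{example}

\begin{rem}
\label{rem:zero}The linearization of \eqref{eq:mv} at $\rho\equiv1$ is the Fourier
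multiplier $-4\pi^{2}|\xi|^{2}(\beta^{-1}+\hat{w}(\xi))$. For $\beta<\infty$ it is
bounded from above, since $\hat{w}$ tends to zero. For $\beta=\infty$ it is in
general not. For example, the indicator function of $[-1/4,1/4]^{D}$ satisfies (A)
and has $\hat{w}(ne_{1})=-2^{1-D}/(\pi n)$ for positive $n\equiv3$ modulo $4$. The
linearized macroscopic equation is then ill-posed at zero temperature.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bo}R.~J. Berman and M. \"Onnheim, Propagation of chaos for a class of
first order models with singular mean field interactions, SIAM J. Math. Anal. 51
(2019).

\bibitem{bdj}D. Bresch, M. Duerinckx and P.-E. Jabin, A duality method for
mean-field limits with singular interactions, arXiv:2402.04695.

\bibitem{bjw1}D. Bresch, P.-E. Jabin and Z. Wang, Modulated free energy and mean
field limit, S\'eminaire Laurent Schwartz, EDP et applications (2019--2020).

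\bibitem{bjw2}D. Bresch, P.-E. Jabin and Z. Wang, Mean field limit and quantitative
estimates with singular attractive kernels, Duke Math. J. 172 (2023).

\bibitem{crt}N. Cazacu, A. Richard and M. Toma\v{s}evi\'c, Uniform-in-time
propagation of chaos for singular $L^{k}$ interaction kernels with rates,
arXiv:2610.15852.

\bibitem{crs}A. Chodron de Courcel, M. Rosenzweig and S. Serfaty, Sharp
uniform-in-time mean-field convergence for singular periodic Riesz flows, Ann.
Inst. H. Poincar\'e C Anal. Non Lin\'eaire 42 (2025).

\bibitem{du}M. Duerinckx, Mean-field limits for some Riesz interaction gradient
flows, SIAM J. Math. Anal. 48 (2016).

\bibitem{hrz}Z. Hao, M. R\"ockner and X. Zhang, Strong convergence of propagation
of chaos for McKean--Vlasov SDEs with singular interactions, SIAM J. Math. Anal. 56
(2024).

\bibitem{hhmt}J. Hoeksema, T. Holding, M. Maurelli and O. Tse, Large deviations for
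singularly interacting diffusions, Ann. Inst. H. Poincar\'e Probab. Stat. 60 (2024).

\bibitem{jw}P.-E. Jabin and Z. Wang, Quantitative estimates of propagation of chaos
for stochastic systems with $W^{-1,\infty}$ kernels, Invent. Math. 214 (2018).

\bibitem{mr}Z.-M. Ma and M. R\"ockner, Introduction to the Theory of
(Non-Symmetric) Dirichlet Forms, Springer, 1992.

\bibitem{nrs}Q.-H. Nguyen, M. Rosenzweig and S. Serfaty, Mean-field limits of
Riesz-type singular flows, Ars Inven. Anal. (2022).

\bibitem{ns}Q.-H. Nguyen and S. Serfaty, Singular mean-field limits via a
multiscale mollification metric, arXiv:2607.10686.

\bibitem{se}S. Serfaty, Mean field limit for Coulomb-type flows (with an appendix
by M. Duerinckx and S. Serfaty), Duke Math. J. 169 (2020).

\bibitem{sz}A.-S. Sznitman, Topics in propagation of chaos, Lecture Notes in Math.
1464, Springer, 1991.

\bibitem{ta}M.~E. Taylor, Partial Differential Equations III: Nonlinear Equations,
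Springer, 1996.

\bibitem{wz}Z. Wang and X. Zhao, Uniform partition-function estimates for Coulomb
modulated energy at all positive temperatures, arXiv:2609.00867.

\end{thebibliography}

\end{document}
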